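\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pf}[1]{\bigskip\noindent{\bf Proof of #1:}\ }
\newcommand{\halmos}{\hfill$\Box$\bigskip}

\begin{document}

\title{Mean drawup and drawdown times determine a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the law of any real L\'evy process is determined by two functions of one variable: the mean time $m_+(a)$ it takes to rise more than $a$ above its infimum, and the mean time $m_-(a)$ it takes to fall more than $a$ below its supremum. The result is local. Knowing $m_\pm$ on $(0,R)$ is equivalent to knowing the law of the process with its jumps truncated at $\pm R$. This solves the inverse two-sided exit problem: the gambler's ruin probabilities determine any non-monotone L\'evy process up to a linear change of time. As applications we obtain a continuity theorem, a characterisation of symmetry, and a criterion for attraction to a strictly stable law. The proofs rest on an explicit formula, in terms of $m_\pm$ alone, for the potential measure of the process killed on leaving an interval.
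\end{abstract}

\section{Introduction}\label{s1}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process on the line, started at $0$. Its triplet $(\gamma,\sigma^2,\Pi)$ is normalised so that
\[
\log Ee^{\rmi\lambda X_1}=\rmi\gamma\lambda-\tfrac12\sigma^2\lambda^2
+\int_\R\big(e^{\rmi\lambda z}-1-\rmi\lambda z{\bf 1}_{\{|z|<1\}}\big)\Pi(\rmd z).
\]
Write $S_t=\sup_{s\le t}X_s$ and $I_t=\inf_{s\le t}X_s$. The {\it drawup} and {\it drawdown times} of size $a>0$, and their means, are
\begin{equation}\label{tau}
\begin{gathered}
\tau_a^+=\inf\{t\ge0:X_t-I_t>a\},\qquad \tau_a^-=\inf\{t\ge0:S_t-X_t>a\},\\
m_\pm(a)=E\tau_a^\pm\in(0,\infty].
\end{gathered}
\end{equation}
For $x,y>0$, the {\it ruin probability} $h(x,y)$ is the probability that $X$ first leaves $[-y,x]$ through its upper end.

When $X$ has jumps of both signs, these quantities are known explicitly only in special cases. We study the inverse problem: {\it can $X$ be recovered from $m_\pm$, or from $h$?} We prove that $m_\pm$ always determine $X$, and that $h$ determines $X$ up to its speed unless $X$ is monotone. No moment, symmetry or regularity condition is needed. The main step is to identify the extra time that $X-I$ spends at each height when its barrier is raised from $a$ to $a+\rmd a$. For every $a$, this is $\rmd m_+(a)$ times the stationary law of $X$ reflected at both ends of $[0,a]$.

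Section \ref{s2} fixes the notation. Section \ref{s3} contains the results and compares them with earlier work. The doubly reflected process is studied in Section \ref{s4}, and the proofs are completed in Section \ref{s5}. One deterministic lemma is left to an appendix.

We call $X$ {\it monotone} if $X$ or $-X$ is a subordinator, counting the zero process as a subordinator. We put $\inf\emptyset=\infty$ and write $\nu(f)=\int f\,\rmd\nu$. Quantities belonging to $\wh X=-X$ carry a hat, and those belonging to a second L\'evy process $\wt X$ carry a tilde.

\section{Reflection Setup}\label{s2}

Put $Y^+=X-I$ and $Y^-=S-X$. Since $S_t-I_t=\sup_{s\le t}(Y^+_s\vee Y^-_s)$, the range of $X$ first exceeds $a$ at time $\theta_a=\tau_a^+\wedge\tau_a^-$. Set
\[
m(a)=E\theta_a,\qquad M(a)=m_+(a)+m_-(a),\qquad p(a)=P(\tau_a^+<\tau_a^-).
\]
If $-X$ is a subordinator then $m_+\equiv\infty$. Otherwise, for each $a$ there is an integer $k$ with $P(X_k>a)>0$. Considering the increments over successive intervals of length $k$ gives
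\begin{equation}\label{geom}
m_+(a)\le k/P(X_k>a)<\infty .
\end{equation}
The same applies to $m_-$. Thus $M$ is finite exactly when $X$ is not monotone, and $m$ is finite unless $X\equiv0$. When finite, $m_\pm$ are positive, non-decreasing and right continuous on $(0,\infty)$. We regard $\rmd m_\pm$ as measures on $[0,\infty)$, with mass $m_\pm(0+)$ at the origin.

For $z\in[0,a]$ let $Z^{a,z}$ be $z+X$ reflected in $[0,a]$. This is the unique c\`adl\`ag $[0,a]$-valued solution of
\begin{equation}\label{sk}
Z=z+X+L-U,
\end{equation}
where $L,U$ are non-decreasing and c\`adl\`ag, $L_0=U_0=0$, $\rmd L$ is carried by $\{t:Z_t=0\}$, and $\rmd U$ is carried by $\{t:Z_t=a\}$. See Kruk et al.\ (2007) for existence and uniqueness. By uniqueness, the path of $Z$ after any time $s$ is the reflection of $Z_s+X_{s+\cdot}-X_s$. We abbreviate $Z^{a,0}$ to $Z^a$. The following pathwise facts are of a standard kind, and are proved in the appendix.

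\begin{lemma}\label{path}
Let $0<a<b$.

\noindent (i)\ $Z^a=Y^+$ on $[0,\tau_a^+)$, and $Z^a=a$ at time $\tau_a^+$ if this is finite. Likewise $Z^{a,a}=a-Y^-$ on $[0,\tau^-_a)$, and $Z^{a,a}=0$ at time $\tau_a^-$ if this is finite.

\noindent (ii)\ $0\le Z^b_t-Z^a_t\le b-a$ for all $t\ge0$.

\noindent (iii)\ If $\theta_a<\infty$ then $\tau_a^+\ne\tau_a^-$. If $\tau_a^-<\tau_a^+$ then $Y^+_{\theta_a}=0$, and if $\tau_a^+<\tau_a^-$ then $Y^-_{\theta_a}=0$.

\noindent (iv)\ Let $0<x<a$ and $0\le r\le t$. If $X_t-X_r\ge x$, and $X_t-X_s\ge x-a$ for all $s\in[r,t]$, then $Z^a_t\ge x$.
\end{lemma}

For non-monotone $X$, define measures on $[0,a]$ by
\begin{equation}\label{Gdef}
G_a^\pm(f)=E\int_0^{\tau_a^\pm}f(Y^\pm_t)\,\rmd t,\qquad
\nu_a(f)=\frac{G_a^+(f)+G_a^-(f(a-\cdot))}{M(a)},
\end{equation}
and put $\nu_0=\delta_0$. Each $\nu_a$ is a probability measure, and $\wh\nu_a$ is its image under $x\mapsto a-x$.

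For any $X\not\equiv0$ and bounded Borel $f,g$, let
\begin{align}
W_a(f,g)&=\int_0^\infty E\big[f(S_t)\,g(Y_t^-);\ S_t-I_t\le a\big]\,\rmd t,\label{Wdef}\\
\Gamma_\ell(f,g)&=\int_0^\ell f(x)\,E\int_0^{T_{x,\ell}}g(x+X_t)\,\rmd t\,\rmd x,\label{Gamdef}
\end{align}
where $T_{x,\ell}=\inf\{t\ge0:x+X_t\notin[0,\ell]\}\le\theta_\ell$. Thus $\Gamma_\ell$ is the potential measure of the process killed on leaving $[0,\ell]$.

We will use the duality lemma (Bertoin (1996), Lemma II.2): for fixed $t$, the process $(X_t-X_{(t-s)-})_{s\le t}$ has the law of $(X_s)_{s\le t}$. In particular,
\begin{equation}\label{dual}
(S_t,\,Y_t^-,\,S_t-I_t)\overset{d}{=}(Y_t^+,\,-I_t,\,S_t-I_t).
\end{equation}

Finally, for $0<R<\infty$, let $X^{[R]}$ be the L\'evy process obtained from $X$ by replacing each jump greater than $R$ by $R$, and each jump less than $-R$ by $-R$. Put $X^{[\infty]}=X$.

\section{The Inverse Problem}\label{s3}

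The main result applies to every L\'evy process.

\begin{theorem}[Uniqueness]\label{uniq}
Let $X$ and $\wt X$ be L\'evy processes and let $0<R\le\infty$. Then
\begin{equation}\label{samem}
m_+(a)=\wt m_+(a)\quad\text{and}\quad m_-(a)=\wt m_-(a)\qquad\text{for all }a\in(0,R)
\end{equation}
if and only if $X^{[R]}$ and $\wt X^{[R]}$ have the same law. In particular, $m_+$ and $m_-$ determine the law of $X$.
\end{theorem}

For i.i.d.\ variables $\zeta_1,\zeta_2,\dots$, the upper and lower CUSUM charts of Page (1954) are given by $C^\pm_0=0$ and $C_n^\pm=\max(C^\pm_{n-1}\pm\zeta_n,0)$. Their average run lengths at threshold $a$ are $E\inf\{n:C_n^\pm>a\}$.

\begin{corollary}\label{cor1}
(i)\ The two average run lengths, for thresholds in $(0,R)$, determine the law of $(\zeta_1\wedge R)\vee(-R)$.

\noindent (ii)\ A L\'evy process $X\not\equiv0$ is symmetric if and only if $P(\tau_a^+<\tau_a^-)=1/2$ for every $a>0$.
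\end{corollary}

Ruin probabilities do not change when the clock is run at a different constant speed. For non-monotone processes, the speed is all that they fail to record.

\begin{theorem}[Ruin Probabilities]\label{ruin}
Suppose $X$ is not monotone, $\wt X\not\equiv0$ and $0<R\le\infty$. Then $h(x,y)=\wt h(x,y)$ for all $x,y>0$ with $x+y<R$ if and only if, for some $c>0$, $\wt X^{[R]}$ has the law of $(X^{[R]}_{ct})_{t\ge0}$.
\end{theorem}

\begin{remark}{\rm
(i)\ Two special cases are familiar. If $X$ is a subordinator, $m_+$ is its renewal function. If $X$ is spectrally negative with scale function $w$, then $h(x,y)=w(y)/w(x+y)$ and $m_+(a)=\int_0^aw(x)\rmd x$; see Bertoin (1996), Chapter VII, and Pistorius (2004). Within either class, uniqueness from the whole function follows by taking Laplace transforms. In general neither $m_+$ nor $M$ suffices on its own; see Example \ref{E2}.

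(ii)\ The corresponding question for one barrier was raised by Vigon and by Chaumont and Doney (2020). It was answered by Kwa\'snicki (2020): unless $-X$ is a subordinator, the laws of $S_t$, $t>0$, determine $X$. Those data depend on both time and level. By the Wiener--Hopf factorisation, the two ladder height renewal functions also determine $X$ up to its speed, but their values on $(0,R)$ depend on jumps of all sizes. We have not seen the two-barrier question posed, or answered in this generality, in the literature.

(iii)\ Blumenthal, Getoor and McKean (1962) showed that the hitting distributions of a Markov process determine it up to a time change. Theorem \ref{ruin} says that, for a non-monotone L\'evy process, one number for each interval is enough.
}\end{remark}

Both theorems come from an explicit reconstruction. Suppose $X$ is not monotone and fix $a>0$. Define a Markov chain $(r_k,\varepsilon_k)$, with $r_0=a$, by
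\[
P(r_k\in\rmd s,\ \varepsilon_k=\pm\mid r_{k-1}=r)=\frac{\rmd m_\pm(s)}{M(r)},\qquad 0\le s\le r,
\]
for $r>0$, the state $r=0$ being absorbing. Put
\begin{equation}\label{xi}
\xi_a=\sum_{k\ge1}(r_{k-1}-r_k){\bf 1}_{\{\varepsilon_k=-\}}.
\end{equation}
The law of $\xi_a$ depends only on the restrictions of $m_\pm$ to $(0,a]$.

\begin{theorem}[Reconstruction]\label{rec}
Suppose $X$ is not monotone, and let $a,\ell>0$.

\noindent (i)\ $\xi_a$ has law $\nu_a$, and $P(\xi_a>x)\le h(x,a-x)\le P(\xi_a\ge x)$ for $0<x<a$.

\noindent (ii)\ The occupation measures of the two reflected processes are
\begin{equation}\label{mix}
G_a^+=\int_{[0,a]}\nu_r\,\rmd m_+(r),\qquad G_a^-=\int_{[0,a]}\wh\nu_r\,\rmd m_-(r).
\end{equation}

\noindent (iii)\ For bounded Borel $f$ and $g$,
\begin{align}
W_a(f,g)&=\frac{G_a^+(f)\,G_a^-(g)}{M(a)},\label{fact}\\
\Gamma_\ell(f,g)&=\int_0^\ell \frac{G_r^+(f(r-\cdot))\,G_r^-(g(r-\cdot))}{M(r)}\,\rmd r.\label{green}
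\end{align}
\end{theorem}

\begin{remark}{\rm
(i)\ The closest earlier work is in the theory of Toeplitz operators. For walks on the integers, \eqref{Gdef} and \eqref{mix} correspond to the Szeg\H{o} recursion, in the non-symmetric form due to Baxter (1961). Formula \eqref{green} then corresponds to the expansion of the Green function in Spitzer and Stone (1960), and to the inversion formula of Gohberg and Semencul (1972). Krein (1955) developed the continuous analogue, with its inverse theory, for Hermitian operators of the form identity plus convolution. Sakhnovich (2012) studies killed L\'evy processes through convolution operators. The new points here are that the coefficients of the recursion are the mean times $m_\pm$, and that the recursion holds and can be inverted for every L\'evy generator, however singular or asymmetric.

(ii)\ The relation between ruin probabilities and the doubly reflected process is the duality of Siegmund (1976); see also Andersen et al.\ (2015). The product form of \eqref{fact} comes from splitting the path at its maximum, as in Greenwood and Pitman (1980).

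(iii)\ We do not characterise the pairs of functions that occur as $(m_+,m_-)$.
}\end{remark}

The correspondence between $X$ and $(m_+,m_-)$ is continuous in both directions.

\begin{theorem}[A Continuity Theorem]\label{cont}
Let $X^n$ be L\'evy processes with mean times $m_\pm^n$.

\noindent (i)\ If $X_1^n\to X_1$ in law, then for all $a>0$
\[
m_\pm(a-)\le\liminf_n m_\pm^n(a)\le\limsup_n m_\pm^n(a)\le m_\pm(a).
\]
\noindent (ii)\ Suppose $m^n_\pm(a)\to w_\pm(a)\in[0,\infty]$ for all $a$ in a dense set $D\subset(0,\infty)$, and that $w_+(a)\wedge w_-(a)\to\infty$ as $a\to\infty$ in $D$. Then $X^n_1\to X_1$ in law, where $X$ is the L\'evy process, unique in law, with $m_\pm(a)=\inf\{w_\pm(b):b\in D,\ b>a\}$.
\end{theorem}

In the next result, limits and regular variation may be taken either all at $\infty$ or all at $0$.

\begin{corollary}\label{stable}
Suppose $X$ is not monotone, and let $\alpha>0$ and $0<\rho<1$. The following are equivalent:

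\noindent (a)\ $M$ is regularly varying with index $\alpha$, and $p(a)\to\rho$;

\noindent (b)\ for some $b(t)>0$, $X_t/b(t)$ converges in law to a strictly $\alpha$-stable variable which is positive with probability $\rho$.

\noindent In particular, (a) can hold only if such a stable law exists.
\end{corollary}

\section{Doubly Reflected Processes}\label{s4}

In this section $X$ is not monotone. We first show that $\nu_a$ is the long-run occupation law of $Z^a$. We use the familiar fact that this law can be computed from any regeneration cycle.

\begin{lemma}\label{cycle}
Let $0<a\le b$ and let $f$ be bounded and Borel. Then
\begin{equation}\label{erg}
\lim_{t\to\infty}\frac1t\int_0^tf(Z_s^a)\,\rmd s=\nu_a(f)\quad\text{a.s.},
\end{equation}
and
\begin{equation}\label{extra}
E\int_{\tau_a^+}^{\tau_b^+}f(Z^a_s)\,\rmd s=\big(m_+(b)-m_+(a)\big)\nu_a(f).
\end{equation}
\end{lemma}

\pf{Lemma \ref{cycle}}
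At time $\tau_b^+$ we have $Z^b=b$ by Lemma \ref{path}(i), and so $Z^a=a$ by Lemma \ref{path}(ii). Now wait until the shifted process $X_{\tau_b^++\cdot}-X_{\tau_b^+}$ reaches its drawdown time of size $a$. By Lemma \ref{path}(i), $Z^a$ is then back at $0$. Repeating these two steps divides the path of $Z^a$ into cycles. By the strong Markov property they are i.i.d., with mean length $m_+(b)+m_-(a)<\infty$. By the strong law, the limit in \eqref{erg} exists a.s.\ and equals
\begin{equation}\label{ratio}
\frac{E\int_0^{\tau_b^+}f(Z_s^a)\,\rmd s+G_a^-(f(a-\cdot))}{m_+(b)+m_-(a)}.
\end{equation}
For $b=a$ this is $\nu_a(f)$, which proves \eqref{erg}. The limit does not depend on $b$, so \eqref{ratio} equals $\nu_a(f)$ for every $b\ge a$. Clearing the denominator and subtracting the case $b=a$ gives \eqref{extra}.
\halmos

The next result is the main step.

\begin{theorem}\label{key}
The identities \eqref{mix} hold for every $a>0$. Consequently, for bounded Borel $f$,
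\begin{equation}\label{volt}
M(a)\nu_a(f)=\int_{[0,a]}\nu_r(f)\,\rmd m_+(r)+\int_{[0,a]}\nu_r\big(f(\cdot+a-r)\big)\,\rmd m_-(r).
\end{equation}
\end{theorem}

\pf{Theorem \ref{key}}
Let $f$ be Lipschitz with constant $1$. By \eqref{erg} and Lemma \ref{path}(ii),
\begin{equation}\label{lip}
|\nu_s(f)-\nu_r(f)|\le s-r,\qquad 0\le r\le s,
\end{equation}
the case $r=0$ being trivial. Let $0<r<s$. Before time $\tau_s^+$ we have $Y^+=Z^s$, and hence $|Y^+-Z^r|\le s-r$. Since
\[
G_s^+(f)-G_r^+(f)=E\int_{\tau_r^+}^{\tau_s^+}f(Y_t^+)\,\rmd t,
\]
\eqref{extra} gives
\[
\big|G_s^+(f)-G_r^+(f)-(m_+(s)-m_+(r))\nu_r(f)\big|\le(s-r)\big(m_+(s)-m_+(r)\big).
\]
Also $|G_s^+(f)-m_+(s)\nu_0(f)|\le s\,m_+(s)$, because $G^+_s$ is carried by $[0,s]$.

Divide $[0,a]$ into $n$ equal intervals. Use the last bound on the first interval and the preceding bound on the others. With \eqref{lip} this yields
\[
\Big|G_a^+(f)-\int_{[0,a]}\nu_r(f)\,\rmd m_+(r)\Big|\le\frac{2a}{n}\,m_+(a).
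\]
Let $n\to\infty$. Lipschitz functions determine finite measures on $[0,a]$, so the first identity in \eqref{mix} follows. The second is the first applied to $\wh X$. Inserting both in \eqref{Gdef} gives \eqref{volt}.
\halmos

The next two lemmas are known in essence. Formula \eqref{vdb} is the classical relation between one-sided and two-sided CUSUM run lengths (van Dobben de Bruyn (1968)), and Lemma \ref{sieg} is Siegmund's duality. We include the short proofs to cover our boundary conventions.

\begin{lemma}\label{cusum}
For $a>0$ and bounded Borel $f$,
\begin{equation}\label{marg}
E\int_0^{\theta_a}f(Y_t^+)\,\rmd t=p(a)G_a^+(f),\qquad
E\int_0^{\theta_a}f(Y_t^-)\,\rmd t=(1-p(a))G_a^-(f).
\end{equation}
In particular,
\begin{equation}\label{vdb}
p=\frac{m_-}{M},\qquad m=p\,m_+=(1-p)\,m_-=p(1-p)M.
\end{equation}
\end{lemma}

\pf{Lemma \ref{cusum}}
By Lemma \ref{path}(iii), the event $\{\tau_a^-<\tau_a^+\}$ has probability $1-p(a)$, and on it $Y^+$ starts afresh from $0$ at time $\theta_a$. The strong Markov property gives
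\[
G_a^+(f)=E\int_0^{\theta_a}f(Y_t^+)\,\rmd t+(1-p(a))G_a^+(f).
\]
This is the first identity in \eqref{marg}, and the second is symmetric. Taking $f=1$ gives \eqref{vdb}.
\halmos

\begin{lemma}\label{sieg}
For $0<x<a$, we have $\nu_a((x,a])\le h(x,a-x)\le\nu_a([x,a])$.
\end{lemma}

\pf{Lemma \ref{sieg}}
Let $E_t$ be the event that, for some $u<t$, $X_u>x$ and $X\ge x-a$ on $[0,u]$. By right continuity, $P(E_t)\uparrow h(x,a-x)$ as $t\to\infty$.

Suppose the path reversed at time $t$ belongs to $E_t$, with corresponding time $u$. Then the hypothesis of Lemma \ref{path}(iv) holds for any $r$ slightly less than $t-u$. By the duality lemma, $P(Z_t^a\ge x)\ge P(E_t)$. Averaging over $t$ and using \eqref{erg} with bounded convergence gives the upper bound for $h$. Applied to $\wh X$, that bound reads $1-h(x,a-x)\le\nu_a([0,x])$, which is the lower bound.
\halmos

We can also go back from the laws $\nu_a$ to the mean times. Let $\mu(a)$ and $v(a)$ be the mean and variance of $\nu_a$, and put $J(a)=\int_0^am(r)\,\rmd r$.

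\begin{lemma}\label{mom}
The functions $\mu$ and $v$ are locally Lipschitz, and for a.e.\ $a>0$
\begin{equation}\label{momeq}
\mu'(a)=p(a),\qquad v'(a)=\frac{2J(a)}{M(a)}>0,\qquad
(\log J)'(a)=\frac{2\mu'(a)(1-\mu'(a))}{v'(a)}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{mom}}
Let $f$ be a polynomial and put $F(a)=\nu_a(f)$. By \eqref{lip}, $F$ is locally Lipschitz. Write $B_a(f)$ for the last integral in \eqref{volt}, so that $B_a(f)=M(a)\nu_a(f)-G_a^+(f)$. We have
\[
\nu_r(f(\cdot+a-r))=F(r)+\int_r^a\nu_r(f'(\cdot+s-r))\,\rmd s.
\]
Hence, by \eqref{volt} and Fubini's theorem,
\[
M(a)F(a)-\int_{[0,a]}F\,\rmd M=\int_0^aB_s(f')\,\rmd s.
\]
Integration by parts shows that the left side is $\int_0^aM(s)F'(s)\,\rmd s$. Thus $M(a)F'(a)=B_a(f')$ for a.e.\ $a$.

For $f(x)=x$ this gives $\mu'=m_-/M=p$. Then \eqref{mix}, integration by parts and \eqref{vdb} give
\[
\int x\,G_a^+(\rmd x)=\int_{[0,a]}\mu\,\rmd m_+=\mu(a)m_+(a)-J(a).
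\]
So for $f(x)=x^2$ we obtain $M(v+\mu^2)'=2(\mu m_-+J)$, that is, $v'=2J/M$. The last identity in \eqref{momeq} follows because $J'=m=p(1-p)M$ a.e.
\halmos

\section{Proofs for Section \ref{s3}}\label{s5}

We begin with two identities that hold for every $X\not\equiv0$. Except possibly at $t=T_{x,\ell}$, we have $t<T_{x,\ell}$ if and only if $x+S_t\le\ell$ and $x+I_t\ge0$. In \eqref{Gamdef}, fix $t$ and the path, and substitute $r=x+S_t$. The constraints become $S_t-I_t\le r\le\ell$, and $x+X_t=r-Y_t^-$. Hence
\begin{equation}\label{GW}
\Gamma_\ell(f,g)=\int_0^\ell W_r\big(f(r-\cdot),\,g(r-\cdot)\big)\,\rmd r.
\end{equation}
By \eqref{dual}, $\wh W_r(f,g)=W_r(g,f)$. Therefore
\begin{equation}\label{switch}
\wh\Gamma_\ell(f,g)=\Gamma_\ell(g,f),
\end{equation}
which is a case of Hunt's switching identity.

\pf{Theorem \ref{rec}}
Part (ii) is contained in Theorem \ref{key}. Iterating \eqref{volt} $n$ times gives, for bounded continuous $f$,
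\[
\nu_a(f)=E\,\nu_{r_n}\big(f(\cdot+\xi_{a,n})\big),
\]
where $\xi_{a,n}$ is the $n$th partial sum of \eqref{xi}. The sequence $r_n$ is non-increasing. For $0<\delta<a$, each step lands in $[0,\delta]$ with conditional probability at least $M(\delta)/M(a)>0$. So $r_n\to0$ a.s. Since $\nu_r$ is carried by $[0,r]$, letting $n\to\infty$ gives $\nu_a(f)=Ef(\xi_a)$. With Lemma \ref{sieg}, this proves (i).

For (iii), we first show that
\begin{equation}\label{rank}
W_a(f,g)\,W_a(1,1)=W_a(f,1)\,W_a(1,g).
\end{equation}
It suffices to take $f,g$ bounded, continuous and non-negative. Let $\delta=2^{-n}$, and define $W_a^n$ as in \eqref{Wdef} with $X_t$ replaced by $X_{\delta\lfloor t/\delta\rfloor}$. Write $V_i=X_{i\delta}$. Splitting the path $V_0,\dots,V_k$ at the first index $j$ at which its maximum is attained, and summing over $k$, we get
\begin{align*}
W_a^n(f,g)=\delta&\sum_{j\ge0}E\big[f(V_j);\ 0<V_j-V_i\le a\text{ for }i<j\big]\\
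&\times\sum_{l\ge0}E\big[g(-V_l);\ -a\le V_i\le0\text{ for }i\le l\big].
\end{align*}
Thus $W_a^n$ satisfies \eqref{rank}.

For fixed $t$, $X$ is a.s.\ continuous at $t$. So the value, maximum and minimum of the discretised path at time $t$ converge a.s.\ to $X_t$, $S_t$ and $I_t$. Its range increases to $S_t-I_t$, and hence the indicator that the range is at most $a$ converges too. Choose an integer $k$ with $P(X_k>a)>0$. For every $n$, the expectation of this indicator is at most $P(X_k\le a)^{\lfloor t/k\rfloor}$. Dominated convergence gives $W_a^n(f,g)\to W_a(f,g)$, and \eqref{rank} follows.

By \eqref{dual} and \eqref{marg},
\[
W_a(f,1)=p(a)G_a^+(f),\qquad W_a(1,g)=(1-p(a))G_a^-(g),\qquad W_a(1,1)=m(a).
\]
Now \eqref{rank} and \eqref{vdb} give \eqref{fact}, and \eqref{GW} gives \eqref{green}.
\halmos

\pf{Theorem \ref{uniq}}
Let $a<R$, and consider $X$ and $X^{[R]}$ up to time $\tau_a^+$. A jump of $X$ of size at least $R$ takes $Y^+$ above $a$ for both processes. A jump of size at most $-R$ takes $Y^+$ to $0$ for both. Between such jumps the processes have the same increments. So they have the same $\tau_a^+$, and similarly the same $\tau_a^-$. This proves the ``if'' part.

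Conversely, assume \eqref{samem}. If $m_+$ and $m_-$ are both infinite, then $X\equiv\wt X\equiv0$. We exclude this case and proceed in three steps.

\smallskip
{\it Step 1: $\Gamma_\ell=\wt\Gamma_\ell$ for $\ell<R$, and $p=\wt p$ on $(0,R)$.}
If $m_+$ and $m_-$ are both finite, neither process is monotone, and the claim follows from Theorem \ref{rec} and \eqref{vdb}. If only $m_+$ is finite, both processes are non-zero subordinators. Then $p=\wt p=1$ and $m_+(a)=\int_0^\infty P(X_t\le a)\,\rmd t$. Hence $W_a(f,g)=g(0)\int_{[0,a]}f\,\rmd m_+$, and \eqref{GW} applies. The remaining case is symmetric.

\smallskip
{\it Step 2: the generators agree locally.}
Let $A$ be the generator of $X$. Fix $\ell<R$ and $\varphi,\chi\in C_c^\infty(0,\ell)$. At time $T_{x,\ell}$, which has finite mean, $x+X$ lies outside $(0,\ell)$. So Dynkin's formula gives
\begin{equation}\label{dyn}
\Gamma_\ell(f,A\varphi)=-\int_0^\ell f\varphi\,\rmd x
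\end{equation}
for every bounded Borel $f$. Applying this to $\wh X$ and using \eqref{switch}, we get
\begin{equation}\label{dyn2}
\Gamma_\ell(\wh A\chi,g)=-\int_0^\ell g\chi\,\rmd x
\end{equation}
for every bounded Borel $g$. By Step 1, and \eqref{dyn} for both $X$ and $\wt X$,
\[
\Gamma_\ell(\wh A\chi,\ A\varphi-\wt A\varphi)=0.
\]
By \eqref{dyn2}, the continuous function $A\varphi-\wt A\varphi$ integrates to zero against every $\chi$. It therefore vanishes on $(0,\ell)$.

Each point of $(-R,R)$ lies, together with $0$, in an open interval of length less than $R$. By translation invariance and a partition of unity,
\begin{equation}\label{AA}
A\varphi(0)=\wt A\varphi(0)\qquad\text{for all }\varphi\in C_c^\infty(-R,R).
\end{equation}
Put $\lambda_+=\Pi([R,\infty))$, $\lambda_-=\Pi((-\infty,-R])$ and $\lambda=\lambda_++\lambda_-$, all of which are zero if $R=\infty$. Put $\gamma_R=\gamma-\int_{R\le|z|<1}z\,\Pi(\rmd z)$. For $\varphi$ as in \eqref{AA},
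\begin{align*}
A\varphi(0)={}&\gamma_R\varphi'(0)+\tfrac12\sigma^2\varphi''(0)-\lambda\varphi(0)\\
&+\int_{|z|<R}\big(\varphi(z)-\varphi(0)-\varphi'(0)z{\bf 1}_{\{|z|<1\}}\big)\Pi(\rmd z).
\end{align*}
Taking $\varphi$ to vanish near $0$ shows that $\Pi=\wt\Pi$ on $(-R,R)$. The integral terms in \eqref{AA} then cancel. Since $\varphi(0)$, $\varphi'(0)$ and $\varphi''(0)$ are arbitrary, we conclude that $\lambda=\wt\lambda$, $\gamma_R=\wt\gamma_R$ and $\sigma^2=\wt\sigma^2$.

\smallskip
{\it Step 3: $\lambda_+=\wt\lambda_+$.}
We may assume $\lambda>0$. Let $X^0$ be $X$ with all jumps of modulus at least $R$ removed, and let $\eta$ be the time of the first such jump. Then $\eta$ is exponential with rate $\lambda$. Moreover $X^0$, $\eta$ and the sign of that jump are independent. Fix $a<R$, and mark the passage times of $X^0$ with a superscript $0$. If $\eta<\theta^0_a$, the sign of the jump at $\eta$ decides which of $\tau_a^\pm$ comes first. So
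\[
p(a)=P\big(\tau_a^{0,+}<\tau_a^{0,-}\wedge\eta\big)+\frac{\lambda_+}{\lambda}\,P(\eta<\theta_a^0).
\]
By Step 2, the two probabilities on the right are the same for $\wt X$ as for $X$. The second is positive because $\theta_a^0>0$ a.s. Since $p(a)=\wt p(a)$, we get $\lambda_+=\wt\lambda_+$.

The law of $X^{[R]}$ is determined by that of $X^0$ together with $\lambda_+$ and $\lambda_-$. This completes the proof.
\halmos

\pf{Corollary \ref{cor1}}
For (i), let $X$ make the steps $\zeta_1,\zeta_2,\dots$ at the times of an independent Poisson process of rate $1$. Then $m_\pm$ are the two average run lengths. The L\'evy measure of $X^{[R]}$ is the law of $(\zeta_1\wedge R)\vee(-R)$ restricted to $\R\setminus\{0\}$, and this restriction determines the law.

For (ii), if $X$ is symmetric then $p\equiv1/2$ by Lemma \ref{path}(iii). If $p\equiv1/2$, then $X$ is not monotone, and $m_+=m_-$ by \eqref{vdb}. So $X$ and $-X$ have the same mean times, and Theorem \ref{uniq} applies.
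\halmos

\pf{Theorem \ref{ruin}}
The processes $X$ and $X^{[R]}$ leave an interval of length less than $R$ at the same time and on the same side. This gives the ``if'' part.

Conversely, suppose $h=\wt h$ for $x+y<R$. By Lemmas \ref{sieg} and \ref{mom},
\[
\int_0^ah(x,a-x)\,\rmd x=\mu(a)=\int_0^ap(r)\,\rmd r\in(0,a).
\]
For a non-zero monotone process the left side would be $0$ or $a$. Hence $\wt X$ is not monotone, and Lemma \ref{sieg} gives $\nu_a=\wt\nu_a$ for $a<R$.

By \eqref{momeq}, $p=\wt p$ and $(\log J)'=(\log\wt J)'$ a.e.\ on $(0,R)$. Both logarithms are locally absolutely continuous, so $\wt J=J/c$ on $(0,R)$ for some $c>0$. Differentiating and using \eqref{vdb} gives $\wt m_\pm=m_\pm/c$ a.e.\ on $(0,R)$, and then everywhere on $(0,R)$ by right continuity. The mean times of $(X_{ct})_{t\ge0}$ are $m_\pm/c$, so Theorem \ref{uniq} finishes the proof.
\halmos

\begin{example}\label{E1}{\rm
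For standard Brownian motion, $m_\pm(a)=a^2$, and \eqref{volt} is solved by the uniform law on $[0,a]$. By \eqref{mix}, $G_a^\pm$ has density $2(a-x)$. So by \eqref{green}, $\Gamma_\ell$ has density
\[
\int_{x\vee y}^\ell\frac{2xy}{r^2}\,\rmd r=\frac{2(x\wedge y)(\ell-x\vee y)}{\ell},
\]
which is the usual Green function.
}\end{example}

\begin{example}\label{E2}{\rm
Let $X$ be strictly $\alpha$-stable with $\rho=P(X_1>0)\in(0,1)$. By scaling, $M(a)=ca^\alpha$ for some $c>0$, and $p$ is constant. Rogozin (1972) showed that $x\mapsto h(x,1-x)$ is the tail function of the beta law with parameters $\alpha\rho$ and $\alpha(1-\rho)$. Thus $p=\mu(1)=\rho$, and
\begin{equation}\label{stm}
m_+(a)=c(1-\rho)a^\alpha,\qquad m_-(a)=c\rho\,a^\alpha .
\end{equation}
The constant $c$ can be changed at will by changing the speed. So $M$ does not determine $\rho$. Also, a Cauchy process has the same $m_+$ as a suitable pure drift. Neither function can therefore replace the pair in Theorem \ref{uniq}. Monotone processes must be excluded from Theorem \ref{ruin}, since $h\equiv1$ for every non-zero subordinator.
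}\end{example}

\pf{Theorem \ref{cont}}
(i)\ It is enough to treat $m_+$. Put $K_t=\sup_{r\le s\le t}(X_s-X_r)$. Then
\[
m_+(a)=\int_0^\infty P(K_t\le a)\,\rmd t,\qquad m_+(a-)=\int_0^\infty P(K_t<a)\,\rmd t.
\]
Convergence of $X_1^n$ in law implies convergence of $X^n$ in law in the Skorokhod topology (Jacod and Shiryaev (2003), Corollary VII.3.6). As $X$ is a.s.\ continuous at a fixed time $t$, it follows that $K_t^n\to K_t$ in law. The portmanteau theorem and Fatou's lemma give the lower bound.

For the upper bound we may assume $m_+$ is finite. Choose an integer $k$ and $\epsilon>0$ with $P(X_k>a)>\epsilon$. For all large $n$ we have $P(X_k^n>a)>\epsilon$, and so $P(K_t^n\le a)\le(1-\epsilon)^{\lfloor t/k\rfloor}$. The portmanteau theorem and the reverse Fatou lemma now apply.

(ii)\ The argument for \eqref{geom}, with $k=1$, gives
\[
P(|X_1^n|>a)\le\frac1{m_+^n(a)}+\frac1{m_-^n(a)}.
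\]
So the sequence $(X_1^n)$ is tight. Every subsequential limit is infinitely divisible, and hence is the law of $X_1$ for some L\'evy process $X$. By (i), $m_\pm(b-)\le w_\pm(b)\le m_\pm(b)$ for $b\in D$. Right continuity then gives $m_\pm(a)=\inf\{w_\pm(b):b\in D,\ b>a\}$. By Theorem \ref{uniq}, all subsequential limits coincide.
\halmos

\pf{Corollary \ref{stable}}
Assume (a). The process $(X_{sM(r)}/r)_{s\ge0}$ has mean times $m_\pm(ra)/M(r)$. By \eqref{vdb}, these converge to $(1-\rho)a^\alpha$ and $\rho a^\alpha$ respectively. By Theorem \ref{cont}, the process converges in law to a L\'evy process $X^*$ with these mean times. For each $u>0$, $(X^*_{u^\alpha s}/u)_{s\ge0}$ has the same mean times as $X^*$, and so the same law. Hence $X^*$ is strictly $\alpha$-stable. It is not monotone, and $P(X^*_1>0)=\rho$ by \eqref{stm}. Taking $b$ to be an asymptotic inverse of $M$, so that $M(b(t))\sim t$, gives (b).

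Assume (b). By Theorem \ref{cont}(i) and \eqref{stm},
\[
m_+(ab(t))/t\to c(1-\rho)a^\alpha,\qquad m_-(ab(t))/t\to c\rho\,a^\alpha .
\]
By monotonicity, the convergence is locally uniform in $a>0$. We may take $t=M(r)$. Indeed, $M(r)\to\infty$ as $r\to\infty$, and in the small time case $M(0+)\le M(b(t))\to0$. Since $M(r)/t=1$, monotonicity forces $r/b(t)\to c^{-1/\alpha}$. Therefore
\[
m_+(ar)/M(r)\to(1-\rho)a^\alpha,\qquad m_-(ar)/M(r)\to\rho a^\alpha,
\]
which is (a).
\halmos

\section{Appendix; Proof of Lemma \ref{path}}\label{s6}

We use the following observation.

\smallskip
\noindent $(*)$\ {\it Let $D=D_0+H-K$, where $D_0\ge0$ and $H,K$ are non-decreasing c\`adl\`ag functions vanishing at $0$. If $\rmd K$ is carried by $\{t:D_t\ge0\}$, then $D\ge0$.}
\smallskip

To prove it, suppose $D_t<0$ and let $s=\sup\{u\le t:D_u\ge0\}$. Then $\rmd K$ does not charge $(s,t]$, so $D_s\le D_t<0$. Hence $s>0$ and $\rmd K$ has no atom at $s$. This gives $D_{s-}\le D_s<0$, contrary to the definition of $s$.

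(i)\ On $[0,\tau_a^+]$, the triple $Z=Y^+\wedge a$, $L=-I$, $U=\max(Y^+-a,0)$ solves \eqref{sk} with $z=0$. Also $Y^+\le a$ before $\tau^+_a$, and $Y^+\ge a$ at $\tau_a^+$ by right continuity. This proves the first statement, and the second is symmetric.

(ii)\ By \eqref{sk}, $D=Z^b-Z^a$ has the form in $(*)$, with $\rmd K$ carried by the times when $Z^b=b$ or $Z^a=0$. At those times $D\ge0$, so $D\ge0$ throughout. Similarly, the decreasing part of $b-a-D$ is carried by the times when $Z^b=0$ or $Z^a=a$. At those times $b-a-D\ge0$, so $D\le b-a$ throughout.

(iii)\ The first argument in (ii), applied to $Z^{a,a}-Z^a$, shows that $Z^a\le Z^{a,a}$. By (i), $Z^a$ therefore equals $0$ at time $\tau_a^-$ and $a$ at time $\tau_a^+$, whenever these are finite. So the two times cannot be finite and equal. If $\tau_a^-<\tau_a^+$, then $Y^+=Z^a=0$ at time $\tau_a^-$. The other case is symmetric.

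(iv)\ For $s\in[r,t]$ put $D_s=Z_s^a+X_t-X_s-x$. By \eqref{sk}, $D_s$ is a constant plus $L_s-U_s$. By hypothesis $D_r\ge0$, and $D_s\ge0$ whenever $Z_s^a=a$. Applying $(*)$ on $[r,t]$ gives $Z_t^a-x=D_t\ge0$.
\halmos

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Andersen, L.N., Asmussen, S., Glynn, P.W. and Pihlsg{\aa}rd, M. (2015). L\'evy processes with two-sided reflection. In {\it L\'evy Matters V}. Springer.
\item Baxter, G. (1961). Polynomials defined by a difference system. {\it J. Math. Anal. Appl.} {\bf 2}, 223--263.
\item Bertoin, J. (1996). {\it L\'evy Processes}. Cambridge University Press.
\item Blumenthal, R.M., Getoor, R.K. and McKean, H.P. (1962). Markov processes with identical hitting distributions. {\it Illinois J. Math.} {\bf 6}, 402--420.
\item Chaumont, L. and Doney, R.A. (2020). On distributions determined by their upward, space-time Wiener--Hopf factor. {\it J. Theoret. Probab.} {\bf 33}; arXiv:1702.00067.
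\item Gohberg, I. and Semencul, A. (1972). On the inversion of finite Toeplitz matrices and their continuous analogs. {\it Mat. Issled.} {\bf 7}, 201--223.
\item Greenwood, P. and Pitman, J. (1980). Fluctuation identities for L\'evy processes and splitting at the maximum. {\it Adv. Appl. Probab.} {\bf 12}, 893--902.
\item Jacod, J. and Shiryaev, A.N. (2003). {\it Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\item Krein, M.G. (1955). Continuous analogues of propositions on polynomials orthogonal on the unit circle. {\it Dokl. Akad. Nauk SSSR} {\bf 105}, 637--640.
\item Kruk, {\L}., Lehoczky, J., Ramanan, K. and Shreve, S. (2007). An explicit formula for the Skorokhod map on $[0,a]$. {\it Ann. Probab.} {\bf 35}, 1740--1768.
\item Kwa\'snicki, M. (2020). Random walks are determined by their trace on the positive half-line. {\it Ann. H. Lebesgue} {\bf 3}, 1389--1397.
\item Page, E.S. (1954). Continuous inspection schemes. {\it Biometrika} {\bf 41}, 100--115.
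\item Pistorius, M.R. (2004). On exit and ergodicity of the spectrally one-sided L\'evy process reflected at its infimum. {\it J. Theoret. Probab.} {\bf 17}, 183--220.
\item Rogozin, B.A. (1972). The distribution of the first hit for stable and asymptotically stable walks on an interval. {\it Theory Probab. Appl.} {\bf 17}, 332--338.
\item Sakhnovich, L.A. (2012). {\it L\'evy Processes, Integral Equations, Statistical Physics: Connections and Interactions}. Birkh\"auser.
\item Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. {\it Ann. Probab.} {\bf 4}, 914--924.
\item Spitzer, F. and Stone, C.J. (1960). A class of Toeplitz forms and their application to probability theory. {\it Illinois J. Math.} {\bf 4}, 253--277.
\item van Dobben de Bruyn, C.S. (1968). {\it Cumulative Sum Tests: Theory and Practice}. Griffin, London.
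\end{list}}

\end{document}
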